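# Counting (Quantum-)Graph Homomorphisms Modulo Any Integer

Claude

*Autonomous unpublished manuscript*

### A Dichotomy for Inputs of Bounded Degree and Universality Beyond It

**Abstract.** We consider the number of homomorphisms from an input graph to a fixed quantum graph, taken modulo an arbitrary integer $k$. For prime $k$, its complexity is known from the work of Lagodzinski, Göbel, Casel, and Friedrich [ICALP'21] and of Bulatov and Kazeminia [STOC'22]. The latter leave higher prime powers aside. We obtain three results.

First, we give a decidable dichotomy for every modulus and every quantum graph. Either the problem is fixed-parameter tractable in the maximum degree of the input, or it is hard already for inputs of bounded degree, where we determine its exact complexity. This strengthens the known theorem even for primes. Second, the dichotomy holds without a degree bound for a class of targets that includes, for every $k$, all graphs without a $4$-cycle. Lastly, if $p^2$ divides $k$, then every counting constraint satisfaction problem modulo $p$ is equivalent to counting homomorphisms to a single graph modulo $k$. Hence the degree bound cannot be removed in general.

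## 1 Introduction

Colourings, independent sets and the configurations of many spin systems are homomorphisms to a fixed graph $H$. Call a graph *trivial* if each of its components is complete bipartite or reflexive complete. Dyer and Greenhill [6] proved that computing the number $\hom(G,H)$ of homomorphisms takes polynomial time for trivial $H$ and is $\#\mathsf P$-complete otherwise. Chen, Curticapean, and Dell [5] extended this to *quantum graphs*, that is, formal linear combinations $\bar H=\sum_H\alpha_H H$ of pairwise non-isomorphic graphs. The graphs with $\alpha_H\ne0$ are the *constituents*, and $\hom(G,\bar H)=\sum_H\alpha_H\hom(G,H)$. Our coefficients are always integers.

The problem $\#_k\mathrm{Hom}(\bar H)$ asks for $\hom(G,\bar H)$ modulo $k$. For a prime $p$, Faben and Jerrum [7] showed that a target can be replaced by the fixed points of an automorphism of order $p$. For $p=2$ they conjectured that this is the only new source of tractability. Lagodzinski, Göbel, Casel, and Friedrich [17] proved that, modulo a prime, a reduced quantum graph is hard if one of its constituents is. They also classified the bipartite $(K_{3,3}\setminus\{e\},\text{domino})$-free targets. Bulatov and Kazeminia [2] then proved the conjecture for all graphs and all primes.

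These results and the Chinese remainder theorem settle squarefree moduli. Prime powers behave differently. Göbel, Lagodzinski, and Seidel [10] showed that the path on four vertices is easy modulo $2$ but hard modulo $4$. Bulatov and Kazeminia [2] explicitly place higher prime powers outside the scope of their work. We treat all moduli; Table 1 compares the results.

| | Modulus | Targets | Inputs |
|---|---|---|---|
| Faben and Jerrum [7] | $2$ | trees | all |
| Focke et al. [9] | $2$ | $K_4$-minor-free | all |
| Göbel et al. [10] | prime | trees | all |
| Kazeminia and Bulatov [15] | prime | no $4$-cycle | all |
| Lagodzinski et al. [17] | prime | bipartite $(K_{3,3}\setminus\{e\},\text{domino})$-free | all |
| Bulatov and Kazeminia [2], with [17] | prime | all quantum graphs | all |
| **Theorem 1.1** | **any** | **all quantum graphs** | bounded degree |
| **Theorem 1.2** | **any** | quantum graphs with no $4$-cycle | all |

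*Table 1: Dichotomies for counting homomorphisms modulo an integer.*

### 1.1 Contribution

**A dichotomy for every modulus.** Let $q=p^r$ be a prime power, and let $\operatorname{aut}(H)$ be the number of automorphisms of $H$. Our criterion uses two operations.

- A quantum graph is *$q$-reduced* if $q\nmid\alpha_H\operatorname{aut}(H)$ for every constituent $H$. Section 3.1 computes from any $\bar H$ a canonical $q$-reduced form $\bar H^{(q)}$ with the same homomorphism counts modulo $q$.
- Vertices with equal neighbourhoods are *twins*. The *$p$-pruned form* of a graph is obtained by deleting $p$ mutual twins for as long as possible.

We call $\bar H$ *$q$-hard* if some constituent of $\bar H^{(q)}$ has a non-trivial $p$-pruned form. Write $k$ as a product of powers of distinct primes. Let $k^*$ be the product of those factors $q$ for which $\bar H$ is $q$-hard. This number is computable from $k$ and $\bar H$. We write $\#_k\mathrm{Hom}_\Delta(\bar H)$ for the restriction to inputs of maximum degree at most $\Delta$.

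**Theorem 1.1.** *Let $k\ge2$ be an integer and $\bar H$ a quantum graph.*

- *If $k^*=1$, then $\#_k\mathrm{Hom}(\bar H)$ is solvable in time $2^{\Delta^{O(1)}}n^{O(1)}$ on inputs with $n$ vertices and maximum degree $\Delta$.*
- *If $k^*>1$, then $\#_k\mathrm{Hom}_\Delta(\bar H)$ is $\#_{k^*}\mathsf P$-complete for every sufficiently large $\Delta$. Under the randomized Exponential Time Hypothesis (rETH), it has no algorithm running in time $2^{o(n)}$.*

Pruning has no effect on a graph without automorphisms of order $p$, so it is invisible modulo a prime. For higher powers it gives new tractable cases. For example, attach $p$ leaves to one end of a path on three vertices. This tree is non-trivial and $p^r$-reduced for all $r\geq2$, yet its pruned form is trivial.

**Unrestricted inputs.** For many targets the criterion does not depend on a degree bound.

**Theorem 1.2.** *Let $k\ge2$ be an integer and $\bar H$ a quantum graph. Suppose that, for every prime $p$ with $p^2\mid k$, no constituent contains $K_{2,p}$ as a subgraph. Then $\#_k\mathrm{Hom}(\bar H)$ is solvable in polynomial time if $k^*=1$, and is $\#_{k^*}\mathsf P$-complete otherwise.*

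For prime $k$ the hypothesis is empty, and we recover the dichotomy of [2] together with its extension to quantum graphs through [17]. Our proof assumes neither result. For graphs without a $4$-cycle the hypothesis always holds, so the dichotomies of [10, 15] extend to every modulus.

**Universality.** We do not classify all targets on unrestricted inputs when $k$ is not squarefree. The next theorem identifies the obstacle. For a finite relational structure $\mathcal A$, let $\#_\ell\mathrm{CSP}(\mathcal A)$ be the problem of counting homomorphisms to $\mathcal A$ modulo $\ell$.

**Theorem 1.3.** *Let $\ell\ge2$ and $\ell^2\mid k$. For every finite relational structure $\mathcal A$ there is a loop-free graph $H$ such that $\#_k\mathrm{Hom}(H)$ and $\#_\ell\mathrm{CSP}(\mathcal A)$ are equivalent under polynomial-time Turing reductions. For each $\Delta$, only finitely many graphs $G$ of maximum degree at most $\Delta$ satisfy $\hom(G,H)\not\equiv0\pmod k$.*

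Thus an unrestricted dichotomy for graphs modulo $p^2$ would give a dichotomy for all counting CSPs modulo $p$. Only partial results are known for that problem [3, 16]. Taking $\mathcal A$ to encode 3-SAT shows that, for every non-squarefree $k$, some target is easy under each degree bound and hard without one.

### 1.2 Technical Overview

Modulo $p^r$, homomorphisms that send $r$ or more vertices into a set of $p$ twins cancel. The algorithm therefore enumerates the few vertices sent there and the images of their neighbours.

For hardness, we first use this algorithm to subtract all constituents with trivial pruned form. We then isolate a largest remaining constituent and pin all its vertices. This leaves a problem modulo $p$ on a weighted bipartite graph without twins. The subtraction is only efficient on graphs of bounded degree, so our reductions need a degree bound even to prove hardness on unrestricted inputs.

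The central step finds one gadget with non-zero total weight on each of two prescribed disjoint sets. We obtain it from a metric that is additive under graph products. The gadget lets us express Boolean formulas. It also lets us copy pinned vertices, which keeps all degrees bounded.

### 1.3 Related Literature

Hardness of exact counting on bounded-degree inputs was proved by Dyer and Greenhill [6] and extended to non-negative weights by Govorov, Cai, and Dyer [11]. Focke, Goldberg, Roth, and Živný [9] gave rETH lower bounds modulo $2$ for $K_4$-minor-free targets. Guo, Huang, Lu, and Xia [12] classified weighted Boolean CSPs for all moduli, lifting algorithms from $p$ to $p^r$.

Several ingredients have clear predecessors. Our pinning is Lovász's inversion argument, as used for quantum graphs in [5, 17]. Locating a thick four-vertex path, and repairing its weights through the automorphisms of a power of the target, is the strategy of Bulatov and Kazeminia [2]. They build on the factorization theory of graphs [13]. We replace that theory by a direct metric argument, in the spirit of work on products of metric spaces [18]. Lemma 5.5 is a bounded-degree version of the hardness of weighted bipartite independent sets [10]. Theorem 1.3 is a modular analogue of the encodings of Feder and Vardi [8].

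### 1.4 Outline

Section 2 fixes notation. Section 3 treats reduced forms, the algorithm and pinning. Section 4 passes to bipartite graphs and studies their products, and Section 5 builds the gadgets. Theorems 1.1 and 1.2 are proved in Section 6, and Theorem 1.3 in Section 7.

## 2 Preliminaries

### 2.1 Graphs

Graphs are finite and undirected, without parallel edges. Both targets and inputs may have loops; Remark 6.2 discusses loop-free inputs. The neighbourhood of $v$ is $\Gamma(v)$, and it contains $v$ exactly if $v$ has a loop. Every permutation of a set of mutual twins is an automorphism. An isolated vertex counts as complete bipartite, and the empty graph is trivial.

In a *partially $H$-labelled graph* $J$, some vertices carry a label from $V(H)$. The number $\hom(J,H)$ counts the homomorphisms that send each labelled vertex to its label.

Following [17], a *bip-graph* is a bipartite graph with a fixed left and right side. Homomorphisms, isomorphisms and labellings of bip-graphs preserve sides. The product $X\times Y$ of bip-graphs has the pairs of left vertices on the left and the pairs of right vertices on the right. Two pairs are adjacent if they are adjacent in both coordinates.

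For a partition $\theta$ of a set $S\subseteq V(G)$, the graph $G/\theta$ arises by identifying the vertices of each block. Let $\mu$ denote the Möbius function and $0$ the partition into singletons. Möbius inversion gives

$$\sum_\theta\mu(0,\theta)\hom(G/\theta,H)=\#\{\text{homomorphisms }G\to H\text{ that are injective on }S\}.\tag{1}$$

### 2.2 Complexity

**Problem 2.1.**
*Name.* $\#_k\mathrm{Hom}_\Delta(\bar H)$.
*Parameter.* Integers $k,\Delta$ and a quantum graph $\bar H$.
*Input.* A graph $G$ of maximum degree at most $\Delta$.
*Output.* $\hom(G,\bar H)\bmod k$.

The class $\#_k\mathsf P$ consists of the functions $f\bmod k$ with $f\in\#\mathsf P$. We call a problem *$\#_k\mathsf P$-complete* if it is equivalent to $\#_k\text{3-SAT}$ under polynomial-time Turing reductions. We use two standard facts.

**Fact 2.2** (cf. [1]). *Every $\#_p\mathsf P$-hard problem is $\#_{p^r}\mathsf P$-hard.*

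Indeed, $f\in\#\mathsf P$ implies $\binom f{p^i}\in\#\mathsf P$. By Lucas's theorem, this number is congruent modulo $p$ to the $i$-th base-$p$ digit of $f$.

**Fact 2.3.** *Under rETH, $\#_p\text{3-SAT}$ with $n$ variables and $m$ clauses has no $2^{o(n+m)}$-time algorithm.*

Under rETH, satisfiability of 3-CNFs with at most one solution requires time $2^{\Omega(n)}$ [4]. For each $\varepsilon>0$, the sparsification lemma [14] writes a 3-CNF, in time $2^{\varepsilon n}n^{O(1)}$, as a disjunction of at most $2^{\varepsilon n}$ 3-CNFs with $O(n)$ clauses on the same variables. Each again has at most one solution, so counting modulo $p$ decides it.

## 3 Quantum Graphs Modulo Prime Powers

Throughout Sections 3 to 5, $p$ is a prime and $q=p^r$.

### 3.1 Reduced Forms

The following lemma extends the Faben–Jerrum reduction [7] from one automorphism to a Sylow subgroup.

**Lemma 3.1.** *From $\bar H$ one can compute a $q$-reduced quantum graph $\bar H^{(q)}$ such that $\hom(G,\bar H)\equiv\hom(G,\bar H^{(q)})\pmod q$ for all $G$. Its constituents are induced subgraphs of constituents of $\bar H$.*

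*Proof.* Let $H$ be a constituent and $P$ a Sylow $p$-subgroup of $\operatorname{Aut}(H)$. For $Q\le P$, let $H^Q$ be the subgraph induced by the fixed points of $Q$. The group $P$ acts on the homomorphisms $G\to H$, and exactly $\hom(G,H^Q)$ of them are fixed by $Q$. By Möbius inversion in the subgroup lattice,

$$\sum_{Q\le P}\mu(1,Q)\hom(G,H^Q)$$

counts the homomorphisms with trivial stabilizer. This number is divisible by $|P|$.

If $q\mid\alpha_H\operatorname{aut}(H)$, then $q\mid\alpha_H|P|$. We may then replace $\alpha_HH$ by

$$-\alpha_H\sum_{1\ne Q\le P}\mu(1,Q)\,H^Q$$

without changing any count modulo $q$. The sum may be empty, and all graphs in it have fewer vertices than $H$. Perform these replacements in order of decreasing number of vertices, collecting isomorphic graphs after each size. The result is $q$-reduced. It does not depend on any choices because Sylow $p$-subgroups are conjugate. ∎

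### 3.2 Pruning and Tractability

The $p$-pruned form is unique up to isomorphism. To see this, let $W$ and $W'$ each consist of $p$ mutual twins. If they lie in the same twin class, then $H-W\cong H-W'$. Otherwise $H-W-W'$ can be reached from both graphs. Uniqueness follows by induction on $|V(H)|$.

Fix such a set $W$ and a vertex $w_0\in W$. Let $J$ be partially $H$-labelled. For a set $S$ of unlabelled vertices, let $N_S$ count the homomorphisms that send $S$ to $w_0$ and all other unlabelled vertices into $H-W$. Replacing the image of an unlabelled vertex by a twin preserves homomorphisms. Hence

$$\hom(J,H)=\sum_Sp^{|S|}N_S.\tag{2}$$

**Lemma 3.2.** *If the $p$-pruned form of $H$ is trivial, then $\hom(G,H)\bmod q$ is computable in time $2^{\Delta^{O(1)}}n^{O(1)}$. The time is $n^{O(1)}$ if, in addition, $H$ is trivial or has no subgraph $K_{2,p}$.*

*Proof.* We recurse along a pruning sequence and allow a partially labelled input $J$ with $m$ labelled vertices.

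If $H$ is trivial, treat each component of $J$ separately. Choose a component of $H$ and, if that is bipartite, one of at most two assignments of sides. The images of the vertices are then independent of each other, so the count is a product.

Otherwise, let $W$ be the next set to be deleted. Only sets with $|S|<r$ contribute to (2) modulo $q$. For each such $S$, let $S^+$ consist of $S$ and the vertices with a label in $W$. Enumerate the images in $H-W$ of all unlabelled neighbours of $S^+$ outside $S$, and record them as labels. Discard the choice if an edge incident with $S^+$ is violated, and otherwise delete $S^+$.

This produces at most $(n+1)^{r-1}|V(H)|^{\Delta(m+r)}$ instances for $H-W$. Each has at most $m+\Delta(m+r)$ labelled vertices. Initially $m=0$, and the recursion has depth at most $|V(H)|$. This gives the first bound.

If $H$ has no subgraph $K_{2,p}$, then $W$ has at most one neighbour outside $W$, at every stage. The enumeration of images then has at most one outcome that needs to be considered. ∎

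### 3.3 Pinning

**Lemma 3.3.** *Let $\bar H$ be $q$-reduced and have a constituent with non-trivial $p$-pruned form. Then one such pruned form $K$ has the following property. For all $m,\Delta$ there is $\Delta'$ such that $\hom(J,K)\bmod p$ is computable in polynomial time with an oracle for $\#_q\mathrm{Hom}_{\Delta'}(\bar H)$, for all partially $K$-labelled $J$ with maximum degree at most $\Delta$ and at most $m$ labelled vertices. Each query has at most $|V(J)|+O(1)$ vertices.*

*Proof.* Let $\bar F$ be the part of $\bar H$ formed by the constituents with non-trivial pruned form. By Lemma 3.2, on graphs of bounded degree an oracle for $\bar H$ provides one for $\bar F$.

Choose a constituent $H$ of $\bar F$ with the most vertices and, subject to this, the most edges. Let $K\subseteq H$ be its pruned form. The labels of $J$ avoid all deleted vertices, so (2) gives $\hom(J,H)\equiv\hom(J,K)\pmod p$.

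Form $G$ from the disjoint union of $J$ and $H$ by identifying each labelled vertex with its label. We apply (1) with $S=V(H)$. By the choice of $H$, any injective homomorphism from $H$ to a constituent of $\bar F$ is an automorphism of $H$. Each automorphism has exactly $\hom(J,H)$ extensions to $G$. Therefore

$$\sum_\theta\mu(0,\theta)\hom(G/\theta,\bar F)=\alpha_H\operatorname{aut}(H)\hom(J,H).$$

The graphs $G/\theta$ have degree bounded in terms of $m$, $\Delta$ and $H$, so we can evaluate the left side modulo $q$. Since $q\nmid\alpha_H\operatorname{aut}(H)$, this determines $\hom(J,H)$ modulo $p$. ∎

## 4 Bipartization and Products of Thin Graphs

A bip-graph is *thin* if it is connected, has an edge, and has no two distinct twins. A *weighted* bip-graph $B$ carries weights $w\colon V(B)\to\mathbb Z_p\setminus\{0\}$. For a partially $B$-labelled bip-graph $J$, put

$$Z_B(J)=\sum_{\varphi\colon J\to B}\ \prod_{x\text{ unlabelled}}w(\varphi(x))\in\mathbb Z_p,$$

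where $\varphi$ ranges over the homomorphisms that respect the labels.

### 4.1 Bipartization

As in [5, 17], we use the bipartite double cover. We have already pinned, so we need no information about its automorphisms.

**Lemma 4.1.** *Let $K$ be a non-trivial graph without $p$ mutual twins. There is a weighted thin bip-graph $B$ with the following properties.*

1. *It has left vertices $a,c$ with $\Gamma(a)\cap\Gamma(c)\ne\emptyset$ and $\Gamma(c)\not\subseteq\Gamma(a)$.*
2. *The value $Z_B(J)$ is computable in polynomial time from values $\hom(J',K)\bmod p$, where each $J'$ is a component of $J$ with at most one additional labelled vertex.*

*Proof.* Suppose that the ends of every walk of length three in $K$ were adjacent. By induction, the same would hold for every odd walk. Each bipartite component would be complete bipartite, and each other component reflexive complete. As $K$ is non-trivial, it has a walk $(a,d,c,b)$ with $a$ and $b$ non-adjacent.

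Let $K'$ be the graph of twin classes of $K$, each weighted by its size. It has no twins, and its weights lie in $\{1,\dots,p-1\}$. Take a left and a right copy of $V(K')$, and join them according to the edges of $K'$. Let $B$ be the component containing the left copy of the class of $a$. It is thin, and the walk gives property 1.

The value $Z_B$ is multiplicative over components. If $J'$ is connected and has a labelled vertex, then $Z_B(J')\equiv\hom(J',K)$, where each label is replaced by a representative of its class. For a component without labels, label one vertex in all possible ways and take the weighted sum. ∎

### 4.2 An Additive Metric

A product of bip-graphs is thin exactly if both factors are. This follows from $\Gamma(u,v)=\Gamma(u)\times\Gamma(v)$, and from the fact that walks of equal parity can be padded to equal length.

For vertices $u,v$ on the same side of a thin bip-graph, define

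$$d(u,v)=\log\frac{\sqrt{|\Gamma(u)|\,|\Gamma(v)|}}{|\Gamma(u)\cap\Gamma(v)|}\in[0,\infty].$$

As there are no twins, $d(u,v)=0$ only for $u=v$. Let $\rho(u,v)$ be the minimum of $\sum_id(u_{i-1},u_i)$ over all sequences from $u$ to $v$ on that side. By connectivity, $\rho$ is a finite metric on each side. Isomorphisms preserve it.

On a product, $d$ is the sum of its values on the factors. It follows that

$$\rho\big((u,v),(u',v')\big)=\rho(u,u')+\rho(v,v').\tag{3}$$

For one inequality, project a sequence to both factors. For the other, move one coordinate after the other.

Say that $z$ lies *between* $u$ and $v$ if $\rho(u,z)+\rho(z,v)=\rho(u,v)$. By (3) and the triangle inequality, this holds in a product exactly if it holds in each coordinate.

**Lemma 4.2.** *Let $X,Y$ be thin, and let $\pi$ be an automorphism of $Y\times X\times X$ that fixes every vertex $(y,u,u)$. Then there is a factorization $X\cong X_1\times X_2$ under which*

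$$\pi\big(y,(u_1,u_2),(v_1,v_2)\big)=\big(y,(u_1,v_2),(v_1,u_2)\big).$$

*In particular, $\pi^2$ is the identity.*

*Proof.* The vertex $(y,u,v)$ lies between the fixed vertices $(y,u,u)$ and $(y,v,v)$. So does its image, whose first coordinate is therefore $y$. The images of $(y,u,v)$ and $(y',u,v)$ have distance $\rho(y,y')$, so by (3) they agree in the last two coordinates. Hence

$$\pi(y,u,v)=(y,f(u,v),g(u,v)),$$

where $(f,g)$ is an automorphism of $X\times X$ with $f(u,u)=g(u,u)=u$.

Work on one side, and consider the cyclic sequence $(u,v),(u',v),(u',v'),(u,v')$. Each point lies between its predecessor and its successor. The same is then true of the four images under $f$. Their consecutive distances $s_1,\dots,s_4$ thus satisfy $s_1+s_2=s_3+s_4$ and $s_2+s_3=s_4+s_1$. This forces $s_1=s_3$ and $s_2=s_4$.

Consequently, $\sigma_1(u,u')=\rho(f(u,v),f(u',v))$ does not depend on $v$, and $\sigma_2(v,v')=\rho(f(u,v),f(u,v'))$ does not depend on $u$. Both are pseudometrics, and

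$$\rho(f(u,v),f(u',v'))=\sigma_1(u,u')+\sigma_2(v,v').\tag{4}$$

Taking $v=u$ and $v'=u'$ gives $\rho=\sigma_1+\sigma_2$. Since $(f,g)$ is an isometry, we also obtain

$$\rho(g(u,v),g(u',v'))=\sigma_2(u,u')+\sigma_1(v,v').\tag{5}$$

Let $u_i$ be the class of $u$ under the equivalence $\sigma_i=0$. Let $X_i$ be the quotient bip-graph, whose edges are the images of the edges of $X$. The homomorphism $u\mapsto(u_1,u_2)$ is injective because $\rho=\sigma_1+\sigma_2$.

Setting $u'=v'=f(u,v)$ in (4) shows that $f(u,v)$ has coordinates $(u_1,v_2)$. So the map is bijective. In the same way, (5) shows that $g(u,v)$ has coordinates $(v_1,u_2)$. Finally, if $uu'$ and $vv'$ are edges of $X$, then $f(u,v)f(u',v')$ is an edge. Hence every edge of $X_1\times X_2$ comes from $X$. ∎

## 5 Gadgets and Hardness

Fix a weighted thin bip-graph $B$. All counts in this section are taken in $\mathbb Z_p$.

A *gadget* is a partially $B$-labelled bip-graph $J$ with an unlabelled root $x$. Its *signature* is the function

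$$g_J(u)=\sum_{\substack{\varphi\colon J\to B\\ \varphi(x)=u}}\ \prod_{\substack{y\ne x\\ y\text{ unlabelled}}}w(\varphi(y))$$

on the corresponding side of $B$. We write $g[A]=\sum_{u\in A}w(u)g(u)$. A function is *realizable* if it is a non-zero multiple of a signature. We track these known scalars implicitly.

The indicator of any neighbourhood $\Gamma(v)$ is realized by an edge to a vertex labelled $v$. Products are realized by identifying roots. If $g$ is realizable, then so is $u\mapsto g[\Gamma(u)]$, by adding a new root adjacent to the old one.

### 5.1 Non-Zero Weight on Two Sets

A *marked target* $T$ consists of a weighted thin bip-graph, a side-preserving injection $\iota\colon V(B)\to V(T)$, and a left vertex $t$ outside the image of $\iota$. Isomorphisms must preserve the weights, $\iota$ and $t$. For a gadget $J$ with left root, let $\chi_T(J)$ be its signature in $T$ at $t$, with labels read through $\iota$.

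**Lemma 5.1.** *For pairwise non-isomorphic marked targets $T$ without automorphisms of order $p$, the functions $\chi_T$ are linearly independent over $\mathbb Z_p$.*

*Proof.* Obtain $\hat T$ by replacing each vertex of weight $j\in\{1,\dots,p-1\}$ by $j$ twins. Mark one copy of $t$ and one copy of each $\iota(v)$. Then $\chi_T(J)$ counts the homomorphisms $J\to\hat T$ that send the root and the labelled vertices to their marks.

The twin classes of $\hat T$ are the vertices of $T$. Thus the marked graphs $\hat T$ are pairwise non-isomorphic. The number of mark-preserving automorphisms of $\hat T$ is $\operatorname{aut}(T)$ times a product of factorials of numbers below $p$. By Cauchy's theorem, it is not divisible by $p$.

Suppose that $\sum_T\beta_T\chi_T=0$ non-trivially. Among the targets with $\beta_T\ne0$, choose $T$ so that $\hat T$ has the most vertices, and then the most edges. Regard $\hat T$ as a gadget. Its quotients by partitions that separate the two sides and all marks are gadgets too. No other partition is the kernel of a mark-preserving homomorphism.

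By inversion as in (1), one fixed integer combination of these quotients counts the injective mark-preserving homomorphisms from $\hat T$ to any $\hat T'$. For $\beta_{T'}\neq0$, this count is zero if $T'\ne T$ and non-zero modulo $p$ if $T'=T$. Hence $\beta_T=0$, a contradiction. ∎

**Lemma 5.2.** *For disjoint non-empty sets $A,C$ on one side of $B$, there is a realizable $g$ with $g[A]\ne0$ and $g[C]\ne0$.*

*Proof.* By symmetry, assume that the side is the left one. For each $(a,c)\in A\times C$ we construct a marked target $T_{a,c}$ without automorphisms of order $p$ such that

$$\chi_{T_{a,c}}(J)=g_J(a)\,g_J(c)\quad\text{for all }J.\tag{6}$$

We choose a factorization $B\cong Y\times X$ in which $a=(y,a_X)$ and $c=(y,c_X)$ have the same first coordinate. The target is $Y\times X\times X$, with $\iota(y',u)=(y',u,u)$ and $t=(y,a_X,c_X)$.

*Case $p$ odd.* Let $Y$ be a single edge and $X=B$. Give the vertex $(u,v)$ of the target $B\times B$ the weight $w(u)w(v)$. Then (6) holds, and Lemma 4.2 excludes automorphisms of order $p$.

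*Case $p=2$.* All weights are $1$. Choose the factorization with $|V(X)|$ minimal. Signatures multiply over products, so the two sides of (6) differ only in that the factor from $Y$ is squared on the right. They agree modulo $2$.

By Lemma 4.2, an automorphism of $T_{a,c}$ swaps the $X_2$-coordinates for some $X\cong X_1\times X_2$. Since it fixes $t$, the vertices $a$ and $c$ agree in $Y\times X_2$. By minimality, $X_2$ is a single edge and the automorphism is the identity.

Now choose $(a,c)\in A\times C$ with $\rho(a,c)$ minimal. Suppose that $T_{a,c}\cong T_{a',c'}$ for some $(a',c')\in A\times C$. In $T_{a,c}$, the vertex $t$ lies between $\iota(a)$ and $\iota(c)$. The isomorphism transfers this statement to $T_{a',c'}$. Reading the first and second coordinates there shows that $a'$ lies between $a$ and $c$ in $B$. The first and third coordinates show the same for $c'$. By minimality, $\rho(a',c)\ge\rho(a,c)$ and $\rho(a,c')\ge\rho(a,c)$. Hence $a'=a$ and $c'=c$.

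By (6),

$$g_J[A]\,g_J[C]=\sum_{(a',c')\in A\times C}w(a')w(c')\,\chi_{T_{a',c'}}(J).$$

After isomorphic targets are collected, $T_{a,c}$ still has the coefficient $w(a)w(c)\ne0$. By Lemma 5.1, the sum is non-zero for some $J$. ∎

### 5.2 Boolean Gadgets

A *thick path* consists of pairwise disjoint non-empty sets $O_L,I_L$ on the left and $O_R,I_R$ on the right, subject to two conditions:

- Each of $O_L\cup I_L$ and $O_R\cup I_R$ is an intersection of neighbourhoods.
- The non-adjacent pairs between these two sets are exactly those in $I_L\times I_R$.

**Lemma 5.3.** *Let $a,c$ be left vertices with $\Gamma(a)\cap\Gamma(c)\ne\emptyset$ and $\Gamma(c)\not\subseteq\Gamma(a)$. Then there is a thick path with $a\in I_L$ and $c\in O_L$.*

*Proof.* Choose a minimal intersection of neighbourhoods $V\subseteq\Gamma(c)$ that meets both $\Gamma(a)$ and its complement. Put $O_R=V\cap\Gamma(a)$ and $I_R=V\setminus\Gamma(a)$. Let $U$ be the common neighbourhood of $O_R$.

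If $u\in U$ has a neighbour in $I_R$, then $V\cap\Gamma(u)$ meets both $\Gamma(a)$ and its complement. By minimality, $V\subseteq\Gamma(u)$. Let $O_L$ consist of these vertices $u$, and put $I_L=U\setminus O_L$. ∎

**Lemma 5.4.** *For every thick path and each side $S\in\{L,R\}$, there are realizable functions $h_S^+$ and $h_S^-$ that vanish outside $O_S\cup I_S$ and satisfy $h_S^\pm[O_S]=1$ and $h_S^\pm[I_S]=\pm1$.*

*Proof.* Apply Lemma 5.2 to $O_S$ and $I_S$, multiply by the indicator of their union, and rescale. This gives $h_S$ with $h_S[O_S]=1$ and $h_S[I_S]=\lambda_S\ne0$.

A vertex carrying $h_S$ has *state* $0$ if its image is in $O_S$, and state $1$ if its image is in $I_S$. After summing over the images within each state, such a vertex has the weight matrix $D_S=\operatorname{diag}(1,\lambda_S)$. An edge between two such vertices has the matrix

$$M=\begin{pmatrix}1&1\\1&0\end{pmatrix}.$$

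These matrices are invertible over $\mathbb Z_p$. So $(MD_RMD_L)^N$ is the identity for some $N\ge2$. Take a cycle of length $2N$ whose vertices carry $h_L$ and $h_R$ alternately, rooted at a left vertex. If the root has state $s$, the other vertices contribute

$$\big((MD_RMD_L)^ND_L^{-1}\big)_{ss}=\lambda_L^{-s}.$$

This gadget realizes $h_L^+$, and $h_R^+$ is obtained symmetrically.

Next, take a path of length $j$ whose vertices all carry $h^+$, rooted at one end. The two states of the root have total weights $M^j(1,1)^{\mathsf T}$. We have $M^3(1,-1)^{\mathsf T}=(1,1)^{\mathsf T}$. Choosing $j\equiv-3$ modulo the order of $M$ therefore realizes $h_S^-$. ∎

**Lemma 5.5.** *Suppose that $B$ has a thick path. From a 3-CNF $\Phi$ with $n$ variables and $m$ clauses one can construct in polynomial time a partially $B$-labelled bip-graph $J$, of bounded degree and with $O(n+m)$ vertices, such that $Z_B(J)$ is a known non-zero multiple of the number of solutions of $\Phi$.*

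*Proof.* Call a vertex carrying $h^+$ a *spin*. Both its states have weight $1$. We implement three constraints, each with values exactly $0$ and $1$.

*Disjunction.* Join several spins on one side to a new vertex carrying $h^-$. This vertex contributes $1-1=0$ if all the spins have state $0$, and $1$ otherwise.

*Inequality across sides.* Join a left and a right spin by an edge. Also join them by a path of spins whose length is odd, at least $3$, and congruent to $-1$ modulo the order of $M$. The path contributes

$$M^{-1}=\begin{pmatrix}0&1\\1&-1\end{pmatrix}.$$

The entrywise product of $M$ and $M^{-1}$ is the inequality relation.

*Inequality on the left.* Given left spins $x,x'$, add right spins $y,y'$ with $y\ne x$ and $y'\ne x'$. Then impose $x\vee x'$ and $y\vee y'$.

Represent a variable with $d$ occurrences by a chain of $2d+1$ left spins, with inequality between consecutive ones. The first spin holds the value of the variable. Give each occurrence its own spin of the appropriate parity, and impose one disjunction per clause. Each solution of $\Phi$ contributes $1$, and every other assignment contributes $0$. Every vertex lies in boundedly many gadgets of constant size. ∎

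### 5.3 Copying Labels

The graph of Lemma 5.5 has linearly many labelled vertices. Merging those with equal labels would destroy the degree bound. We generate them from one set of labels instead.

**Lemma 5.6.** *For each $u\in V(B)$, the indicator of $\{u\}$ is realizable.*

*Proof.* By symmetry, let $u$ be on the left. For each other left vertex $v$, we find a realizable $g$ with $g(u)\ne0$ and $g(v)=0$. The product of these functions proves the lemma.

If some $y$ lies in $\Gamma(u)\setminus\Gamma(v)$, take the indicator of $\Gamma(y)$. Otherwise $\emptyset\ne\Gamma(u)\subsetneq\Gamma(v)$, because $B$ is thin. Lemma 5.3 gives a thick path with $u\in I_L$ and $v\in O_L$. The function $g(z)=h_R^-[\Gamma(z)]$ then has $g(u)=1$ and $g(v)=0$. ∎

**Lemma 5.7.** *From a partially $B$-labelled bip-graph $J$ one can construct in polynomial time another one, $J'$, with only $|V(B)|$ labelled vertices, such that $Z_B(J')$ is a known non-zero multiple of $Z_B(J)$. The number of vertices grows at most linearly, and the maximum degree grows by at most a constant.*

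*Proof.* For each $u\in V(B)$, fix a gadget $F_u$ whose signature is $\delta_u\ne0$ at $u$ and zero elsewhere. Let $z_1,\dots,z_s$ be the labelled vertices of $J$.

Add vertices $x_{i,u}$ for $0\le i\le s$ and $u\in V(B)$. For $i\ge1$, attach a copy of $F_u$ with root $x_{i,u}$, and identify each of its vertices labelled $v$ with $x_{i-1,v}$. Identify $z_i$ with $x_{i,v}$, where $v$ is the label of $z_i$. Finally, erase all labels and give $x_{0,u}$ the label $u$.

Fix images for all $x_{i,u}$ and sum over the interiors of the gadgets. Suppose that some $x_{i,u}$ is not sent to $u$, and choose $i$ minimal. Its copy of $F_u$ sees the correct labels in layer $i-1$ and contributes zero. So only the assignment $x_{i,u}\mapsto u$ survives, and

$$Z_B(J')=\Big(\prod_{u\in V(B)}w(u)\delta_u\Big)^sZ_B(J).$$

Each $x_{i,u}$ lies in at most $|V(B)|+1$ gadgets and is identified with at most one vertex of $J$. This gives the bounds on size and degree. ∎

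## 6 The Dichotomy

**Proposition 6.1.** *Let $q=p^r$, and let $\bar H$ be $q$-reduced with a constituent whose $p$-pruned form is non-trivial. Then, for some $\Delta$, the problem $\#_p\text{3-SAT}$ reduces to $\#_q\mathrm{Hom}_\Delta(\bar H)$ in polynomial time, using queries with $O(n+m)$ vertices.*

*Proof.* Take $K$ from Lemma 3.3 and $B$ from Lemma 4.1. By Lemma 5.3, $B$ has a thick path. Lemmas 5.5 and 5.7 reduce $\#_p\text{3-SAT}$ to evaluating $Z_B$ on a graph of linear size and bounded degree with $|V(B)|$ labelled vertices. Lemma 4.1 turns this into evaluations of $\hom(\cdot,K)\bmod p$, and Lemma 3.3 performs them. ∎

*Proof of Theorem 1.1.* By the Chinese remainder theorem, computing $\hom(G,\bar H)$ modulo $k$ is equivalent to computing it modulo each maximal prime-power divisor $q=p^r$ of $k$. For each $q$, replace $\bar H$ by $\bar H^{(q)}$ using Lemma 3.1.

If $\bar H$ is not $q$-hard, Lemma 3.2 computes the residue modulo $q$ within the claimed time. This proves the first item.

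If $\bar H$ is $q$-hard, Proposition 6.1 and Fact 2.2 give $\#_q\mathsf P$-hardness for all large $\Delta$. Combining these factors gives $\#_{k^*}\mathsf P$-hardness. Conversely, an oracle for $\#_{k^*}\text{3-SAT}$ supplies the residues for the hard factors, and Lemma 3.2 supplies the others. The lower bound follows from Fact 2.3, since the queries in Proposition 6.1 have linear size. ∎

*Proof of Theorem 1.2.* By the preceding proof, it suffices to compute the residue modulo $q=p^r$ in polynomial time on all inputs whenever $\bar H$ is not $q$-hard.

If $r=1$, the constituents of $\bar H^{(q)}$ have no automorphism of order $p$. They therefore equal their pruned forms and are trivial. If $r\ge2$, they are induced subgraphs of constituents of $\bar H$ and contain no $K_{2,p}$. In both cases the second part of Lemma 3.2 applies. ∎

**Remark 6.2.** Hardness holds for loop-free inputs in two cases. If no constituent has a loop, then queries with loops have value $0$ and can be omitted. If $k$ is squarefree, then we work modulo a prime $p$ and replace each looped vertex of a query by a loop-free $p$-clique with the same outside neighbours. Rotating these cliques cancels all homomorphisms that are not constant on each of them.

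**Example 6.3.** Consider proper $s$-colourings, so that $\bar H=K_s$. The constituents of $\bar H^{(q)}$ are loop-free cliques, which have no twins. Thus $K_s$ is $q$-hard exactly if some $K_j$ with $j\ge3$ is a constituent.

If $K_j$ is the largest constituent, then $\hom(K_j,K_s)\equiv\alpha_{K_j}\,j!\not\equiv0\pmod q$, and $\hom(K_i,K_s)\equiv0$ for $i>j$. The number $\hom(K_3,K_s)=s(s-1)(s-2)$ divides $\hom(K_i,K_s)$ for all $i\ge3$. Hence $K_s$ is $q$-hard exactly if $q\nmid s(s-1)(s-2)$.

Vertex-surjective homomorphisms and compactions are counted by quantum graphs with integer coefficients [5, 17]. Theorem 1.1 therefore applies to them for every modulus.

## 7 Inputs of Unbounded Degree

Modulo $p^2$, a set of $p$ twins receives at most one input vertex. If that vertex has large degree, it can still control the whole input. To exploit this, we first show that a target can require neighbours of given kinds.

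Let $T$ be a loop-free graph with integer vertex weights $w$. Give each $t\in V(T)$ a family $\mathcal R(t)$ of subsets of $V(T)$, its *requirements*. A homomorphism $\varphi\colon G\to T$ is *supported* if, for every vertex $x$ and every $R\in\mathcal R(\varphi(x))$, some neighbour of $x$ is sent into $R$.

**Lemma 7.1.** *For every $k$ there is a loop-free graph $H$ such that, for all $G$,*

$$\hom(G,H)\equiv\sum_{\varphi\text{ supported}}\ \prod_{x\in V(G)}w(\varphi(x))\pmod k.$$

*Proof.* Take the pairs $(t,\mathcal S)$ with $\mathcal S\subseteq\mathcal R(t)$. Join $(t,\mathcal S)$ and $(t',\mathcal S')$ if $tt'$ is an edge, $t'\notin\bigcup\mathcal S$ and $t\notin\bigcup\mathcal S'$. Replace $(t,\mathcal S)$ by a positive number of twins congruent to $(-1)^{|\mathcal S|}w(t)$ modulo $k$.

Fix a homomorphism $\varphi\colon G\to T$. To lift it, we choose independently at each $x$ a subfamily $\mathcal S$ of the requirements that fail at $x$. The sum of $(-1)^{|\mathcal S|}$ over these choices is $1$ if no requirement fails, and $0$ otherwise. ∎

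Let $C$ be a graph with colour classes $U_1,\dots,U_m$. In the *coloured problem* for $C$, the input is a graph with a colour from $\{1,\dots,m\}$ on each vertex. The task is to count the colour-preserving homomorphisms to $C$.

**Lemma 7.2.** *For every $\mathcal A$, counting homomorphisms to $\mathcal A$ is equivalent to the coloured problem for some loop-free graph $C$. Both reductions run in polynomial time and either preserve the count or recognize that it is zero. We may assume that $U_m$ is a single isolated vertex.*

*Proof.* Take the domain $A$ of $\mathcal A$ as one class. For each relation $R$ of arity $s$, add the tuples of $R$ as a class, and add $s$ copies $A_{R,1},\dots,A_{R,s}$ of $A$ as further classes. Join each tuple to its $i$-th entry in $A_{R,i}$. Join each element of $A_{R,i}$ to its original in $A$. Finally, add $U_m$.

Given a CSP instance, colour its variables by $A$. Represent each constraint by a vertex of colour $R$, joined to its $i$-th variable through a new vertex of colour $A_{R,i}$. This preserves the count.

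Conversely, a coloured input has count zero unless every edge has colours $\{R,A_{R,i}\}$ or $\{A_{R,i},A\}$. If all edges do, discard the vertices of colour $m$. Replace each vertex of colour $R$ by fresh variables constrained by $R$, and each other vertex by one variable. Every edge now expresses an equality, which we eliminate by merging variables. ∎

*Proof of Theorem 1.3.* Take $C$ from Lemma 7.2. We define a graph $T$ with the following vertices:

- a vertex $z$ of level $0$;
- the vertices of $C$, of level $1$, where those in $U_h$ have height $h$;
- a vertex $(d,h)$ of level $d$ and height $h$ for all $2\le d\le h\le m$.

Keep the edges of $C$, and join $z$ to all of level $1$. Join each vertex of level $d\ge1$ and height $h$ to all vertices $(d+1,h')$ with $h'\le h$. Such a vertex requires a neighbour of level $d-1$. If $h>d$, it also requires the neighbour $(d+1,h)$. Give $z$ the weight $k/\ell$ and all other vertices the weight $1$. Let $H$ be the graph from Lemma 7.1.

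Let $G$ be non-empty. Following the requirements downwards shows that every supported homomorphism uses $z$. Those that use it at least twice contribute zero, because $k\mid(k/\ell)^2$. Hence

$$\hom(G,H)\equiv\frac k\ell\sum_{v\in V(G)}N(G,v)\pmod k,\tag{7}$$

where $N(G,v)$ counts the supported homomorphisms $\varphi$ with $\varphi^{-1}(z)=\{v\}$.

For such a homomorphism, the level of $\varphi(x)$ is the distance $d$ from $v$ to $x$. Indeed, edges change the level by at most one, and the requirements give a descending path to $v$. The heights are then determined by downward induction on $d$. The height at $x\neq v$ is $d$ if $x$ has no neighbour at distance $d+1$. Otherwise it is the largest height among those neighbours.

It follows that $N(G,v)=0$ unless all vertices lie within distance $m$ of $v$ and no edge or loop has both ends at the same distance $d\ne1$. If both conditions hold, the computed levels and heights satisfy all requirements and all edges outside level $1$. Then $N(G,v)$ is the value of the coloured problem on $G[\Gamma(v)]$, coloured by height. By (7) and Lemma 7.2, $\#_k\mathrm{Hom}(H)$ reduces to $\#_\ell\mathrm{CSP}(\mathcal A)$.

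For the converse, take a coloured input and add two isolated vertices of colour $m$, which preserves its count. Add a vertex $v$ adjacent to all others. Then attach a pendant path with $h-1$ edges to each vertex of colour $h$. In the resulting graph $G$, the number $N(G,v)$ is the desired count.

Two pendant paths of length $m$ start at $v$. Every vertex $v'\ne v$ is at distance greater than $m$ from the end of one of them, so $N(G,v')=0$. Thus (7) determines $N(G,v)$ modulo $\ell$.

Finally, (7) vanishes unless $G$ is connected and has radius at most $m$. There are only finitely many such graphs of maximum degree at most $\Delta$. ∎
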